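# Singular isoperimetric boundaries with non-zero mean curvature: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marshall-Stevens and Niu proved that every closed manifold of dimension at least eight has a metric with a singular isoperimetric boundary of non-zero mean curvature. We give a short, direct proof, with the same freedom to prescribe the tangent cones. The main tools are the divergence theorem, the relative isoperimetric inequality in a Euclidean ball, and the Hardt–Simon foliation of a cone. A separate final section reproves their local minimality theorem, with $L^1$-neighbourhoods in place of tubular neighbourhoods.

## 1. Introduction

Smale [Sm] constructed homologically area-minimising hypersurfaces with isolated singularities. Niu [N1] gave the first singular isoperimetric regions, and Marshall-Stevens and Niu [MN1] produced them in every closed manifold of dimension at least eight. All these singular examples are minimal. Examples with non-zero mean curvature were obtained in [MN2, Theorems 1 and 6], in the following form.

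**Theorem A.** *Let $M$ be a closed manifold of dimension $n+1\ge 8$ and let $H\in\mathbb R$. Let $\mathbf C_1,\dots,\mathbf C_\ell\subset\mathbb R^{n+1}$ be non-planar regular minimal hypercones that are strictly stable and strictly minimising. Then there are a smooth metric $h$ on $M$ and an open set $\Omega\subset M$ such that:*

1. *$\Omega$ is the unique isoperimetric region of its volume in $(M,h)$;*
2. *$\partial\Omega$ has exactly $\ell$ singular points, with unique tangent cones $\mathbf C_1,\dots,\mathbf C_\ell$;*
3. *$\partial\Omega$ has constant mean curvature $H$, is strictly stable, and is connected if $M$ is.*

Such cones exist for every $n\ge7$, for example the minimal cone over $S^3\times S^{n-4}$ [HS, §3]. In [MN2] the theorem is stated for small $H\neq0$; rescaling then gives every $H\ne0$.

To our knowledge, the proof in [MN2] is the only previous one. It perturbs Smale's minimal examples and shows that the perturbations are local minimisers. That step uses barriers from the constant mean curvature version of Hardt–Simon smoothing, regularity for an obstacle problem, and growth estimates at singular points based on [LW]. The conclusion is then made uniform as $H\to0$. Finally, the stretching argument of [MN1] is adapted, using mean curvature and density bounds for isoperimetric regions.

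**What is new.** We prove Theorem A without any of those steps. The proof has two parts.

- **Local minimality (§§4–5).** A strict subcalibration of a cone survives any perturbation that is small after rescaling. So it also works near the singular point of a constant mean curvature hypersurface. Two explicit conformal changes make it work along the whole hypersurface, and the divergence theorem gives local minimality.
- **From local to global (§3).** A strict $L^1$-local minimiser becomes the unique isoperimetric region once a ball on each side is inflated. This is a general statement, with no smoothness assumption and no restriction on $H$.

Apart from textbook facts, the only result quoted in this proof is the Hardt–Simon theorem on Euclidean cones, on which [MN2] also relies. We compare $\Omega$ directly with an arbitrary set of finite perimeter. No existence, regularity or compactness theory for competitors is needed.

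The technical theorem [MN2, Theorem 2] is therefore not needed for Theorem A. However, the same vector field gives a short proof of it, in a stronger form. The notation is explained in §2.

**Theorem B.** *Let $\Omega$ be a conical domain in a closed Riemannian manifold, and suppose that its boundary has constant mean curvature $H$. Put $\mathcal F(E)=P(E)-H|E|$.*

*(a) If $Q(u)>0$ for all non-zero $u\in\mathcal W$, then $\mathcal F(E)>\mathcal F(\Omega)$ whenever $|E\triangle\Omega|$ is positive and sufficiently small.*

*(b) If $Q(u)>0$ for all non-zero $u\in\mathcal W$ with $\int u=0$, then $\mathcal F(E)+\big||E|-|\Omega|\big|>\mathcal F(\Omega)$ whenever $|E\triangle\Omega|$ is positive and sufficiently small. In particular, $P(E)>P(\Omega)$ if also $|E|=|\Omega|$.*

Thin tubular neighbourhoods have small volume, so this contains [MN2, Theorem 2]. For boundaries, it also gives the extension of the Morgan–Ros theorem [MR] asked about at the end of [MN2, §2].

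**Sources of ideas.** Subcalibrations are used as in [DPP, DPM]. A subcalibration with the lower bound of Lemma 2 was constructed by Niu [N2]. We give a direct construction, in a smooth form that can be transferred to other metrics. Lemma 4 is the construction of Caffarelli, Hardt and Simon [CHS], in the prescribed mean curvature form recorded in [MN2, Theorem 3]; we include a proof. Conformal changes are used for similar purposes in [Sm, Z, MN1]. The suggestion to make the metric huge away from the hypersurface is Morgan's [Mo, §13.2]. The penalisation in §6 follows [CL, AFM].

## 2. Definitions and standard facts

We write $|E|$ for volume and $P(E)$ for perimeter. Competitors that differ by a null set are identified.

For a domain $\Omega$ with boundary $\Sigma$, let $\nu$ be the outer unit normal; the mean curvature is $\operatorname{div}_\Sigma\nu$. Let $d$ be the signed distance to $\Sigma$, positive outside $\Omega$. Put $\sigma=\operatorname{sign}d$, and let $\pi$ be the nearest-point projection to $\Sigma$. The Jacobi operator and the second variation form are
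$$L=\Delta_\Sigma+|A|^2+\operatorname{Ric}(\nu,\nu),\qquad Q(u)=\int_\Sigma|\nabla u|^2-\big(|A|^2+\operatorname{Ric}(\nu,\nu)\big)u^2 .$$

**Level sets.** Write $N_f=\nabla f/|\nabla f|$, so that $\operatorname{div}N_f$ is the mean curvature of the level sets of $f$. A *defining function* is a smooth function $f$, defined near the smooth part of $\Sigma$, with $f=0$ and $\partial_\nu f>0$ on that part. Its level sets leave $\Sigma$ with normal speed $\phi=1/|\nabla f|$. The variation formula for mean curvature therefore gives
$$\omega:=\partial_\nu\operatorname{div}N_f=-\frac{L\phi}{\phi}\quad\text{on }\Sigma. \tag{1}$$
For $v$ compactly supported in the smooth part, integration by parts gives
$$Q(\phi v)=\int_\Sigma\phi^2\big(|\nabla v|^2+\omega v^2\big). \tag{2}$$

**Cones.** A minimal hypercone $\mathbf C\subset\mathbb R^{n+1}$ is *regular* if its link $S$ is smooth. Then $S$ is connected and $\mathbf C$ has two sides $U_\pm$. We regard $U_-$ as the inside. With $r=|x|$,
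$$L=\partial_r^2+\tfrac{n-1}{r}\partial_r+r^{-2}(\Delta_S+|A_S|^2).$$
Let $\mu_1<\mu_2\le\cdots$ be the eigenvalues of $-(\Delta_S+|A_S|^2)$, with eigenfunctions $\varphi_j$ and $\varphi_1>0$.

The cone is *strictly stable* if $\mu_1+(n-2)^2/4=b^2$ for some $b>0$. It is *strictly minimising* if it is area-minimising and, for some $c>0$, every integral current that has the same boundary as $\mathbf C\cap B_1$ and avoids $B_\varepsilon$ has mass at least $\mathcal H^n(\mathbf C\cap B_1)+c\varepsilon^n$. We call a non-planar regular minimal cone with both properties *strict*.

**Hardt–Simon theorem** [HS, Theorems 2.1 and 3.2, and (1.9)]. *If $\mathbf C$ is strict, then each side $U_\pm$ contains a smooth minimal hypersurface $\Gamma_\pm$, properly embedded in $\mathbb R^{n+1}$, that meets each ray from the origin in $U_\pm$ exactly once and transversally. Outside a compact set, $\Gamma_\pm$ is the normal graph over $\mathbf C$ of*
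$$\pm(c_\pm+o(1))\,r^{\,b-(n-2)/2}\varphi_1\qquad(r\to\infty),\quad\text{with } c_\pm>0. \tag{3}$$

**Conical domains.** An open set $\Omega\subset(M,g)$ is a *conical domain* if it is a smooth domain away from a finite set $Z\subset\Sigma$, and the following holds at each $p\in Z$. In some smooth coordinates centred at $p$ with $g_{ij}(0)=\delta_{ij}$, the hypersurface $\Sigma\setminus\{p\}$ is locally the normal graph, over a strict cone $\mathbf C$, of a function $u$ with
$$|\nabla^ku|=o(r^{1-k})\quad\text{as }r\to0,\qquad 0\le k\le3. \tag{4}$$
This covers the hypersurfaces of [MN2, Theorem 2]. Indeed, at an isolated singularity of a constant mean curvature boundary with a strict multiplicity-one tangent cone, (4) follows from [Si1, Theorem 5] and interior elliptic estimates. For Theorem A we verify (4) directly.

Put $\rho=\min\{1,\operatorname{dist}(\cdot,Z)\}$. Let $\mathcal W$ be the completion of $C^1_c(\Sigma\setminus Z)$ in the norm $\big(\int|\nabla u|^2+\rho^{-2}u^2\big)^{1/2}$. As in [MN2], $\Sigma$ is *strictly stable* if $Q(u)\ge c\int\rho^{-2}u^2$ on $\mathcal W$ for some $c>0$.

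## 3. From local to global

We use the relative isoperimetric inequality in a Euclidean ball $B$ of any radius:
$$\min\{|E\cap B|,|B\setminus E|\}^{n/(n+1)}\le C_nP(E;B). \tag{5}$$

**Proposition 1.** *Let $\Omega$ be an open set of finite perimeter in a closed manifold $(M^{n+1},g)$. Assume that $|\partial\Omega|=0$ and that $M\setminus\partial\Omega$ has finitely many components. Suppose that, for some $\Lambda,\varepsilon_0>0$,*
$$P(E)+\Lambda\big||E|-|\Omega|\big|>P(\Omega)\quad\text{whenever }0<|E\triangle\Omega|\le\varepsilon_0. \tag{6}$$
*Then there is a smooth metric $h$, equal to $g$ near $\partial\Omega$, in which $\Omega$ is the unique isoperimetric region of its volume.*

*Proof.* We choose three parameters in order: a small $\varepsilon\le\min\{1,\varepsilon_0/2\}$, a large $V$, and a small $\tau\le1$. Constants $C_V$ may depend on every choice made before $\tau$.

*The metric.* In each component of $M\setminus\partial\Omega$, choose a smoothly embedded closed ball, so that the union $\mathcal B$ of their interiors satisfies $|M\setminus\mathcal B|_g<\varepsilon$. To find such a ball, nearly fill the component with finitely many disjoint small closed balls, and join them by thin tubes in the pattern of a tree.

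Suppose that $k$ of the chosen balls lie in $\Omega$. Near $\overline{\mathcal B}$, fix a flat metric $e_0$ in which these $k$ balls are round of volume $1$ and the others are round of volume $k+1$. Put $e=V^{2/(n+1)}e_0$. For large $V$ we have $e\ge4g$ near $\overline{\mathcal B}$.

Enlarge the balls concentrically by collars whose union $K$ has $|K|_e\le\tau$. Let $w:M\to[0,1]$ be smooth, equal to $1$ on $\mathcal B$, supported in $\mathcal B\cup K$, and radially non-increasing in each enlarged ball. Define
$$h=(1-w)g+we.$$
Then $h\ge g$ and $|M\setminus\mathcal B|_h\le\varepsilon+\tau\le2$.

Suppose, for a contradiction, that $|E|_h=|\Omega|_h$, that $P_h(E)\le P_h(\Omega)=P_g(\Omega)$, and that $D=E\triangle\Omega$ has positive volume.

*Step 1: $E$ is close to $\Omega$.* By (5), $E$ either fills or misses each ball of $\mathcal B$, up to an $e$-volume of at most $a=(C_nP_g(\Omega))^{(n+1)/n}$. The total volume of the nearly filled balls is an integer multiple of $V$. It differs from $|E|_h=|\Omega|_h$, and hence from $kV$, by an amount bounded independently of $V$. For large $V$ it must equal $kV$. So the nearly filled balls are exactly those in $\Omega$.

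Thus $D$ has $e$-volume at most $a$ in each ball. For large $V$ this gives
$$|D|_g\le\varepsilon+O(1/V)\le2\varepsilon. \tag{7}$$
Also, $D$ has $e$-volume at most $a+1\le V/2$ in each enlarged ball. Applying (5) in each ball and summing gives
$$|D\cap O|_e^{\,n/(n+1)}\le C_nP_e(E;O)\quad\text{for }O=\mathcal B\text{ and for }O=\{w>t\},\ 0<t<1. \tag{8}$$

*Step 2: inflation adds more perimeter than volume.* Put
$$G=P_h(E)-P_g(E)\ge0,\qquad \delta=\big||E|_g-|\Omega|_g\big|.$$
By (6) and (7),
$$G\le P_g(\Omega)-P_g(E)<\Lambda\delta\le2\Lambda\varepsilon. \tag{9}$$
We have $h=e\ge4g$ on $\mathcal B$, and $h\ge(1+3w)g\ge(1+w)^2g$ everywhere. Hence
$$P_e(E;\mathcal B)\le2G,\qquad \int_0^1P_e(E;\{w>t\})\,dt=\int_{\partial^*E}w\,dA_e\le C_VG. \tag{10}$$
On $K$ we have $0\le dV_h-dV_g\le C_Vw\,dV_e$. Using $|E|_h=|\Omega|_h$, then $|K|_e\le\tau$, and then (8) and (10), we get
$$\begin{aligned}
\delta&\le\int_D(dV_h-dV_g)\le|D\cap\mathcal B|_e+C_V\int_0^1|D\cap K\cap\{w>t\}|_e\,dt\\
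&\le|D\cap\mathcal B|_e+C_V\tau^{1/(n+1)}\int_0^1|D\cap\{w>t\}|_e^{\,n/(n+1)}\,dt\\
&\le(2C_nG)^{1+1/n}+C_V\tau^{1/(n+1)}G.
\end{aligned}$$
Since $G\le2\Lambda\varepsilon$, it follows that
$$\Lambda\delta\le\Lambda\Big((2C_n)^{1+1/n}(2\Lambda\varepsilon)^{1/n}+C_V\tau^{1/(n+1)}\Big)G\le G,$$
provided $\varepsilon$ is small in terms of $n$ and $\Lambda$, and $\tau$ is small in terms of $\Lambda C_V$. This contradicts (9). ∎

## 4. A subcalibration at a conical point

**Lemma 2.** *Let $\mathbf C$ be a strict cone. There is a smooth vector field $X_0=\sum_{i=0}^2\chi_iN_{f_i}$ on $\mathbb R^{n+1}\setminus\{0\}$ such that, for some $c,C>0$,*
$$c\,|d|/r^2\le\sigma\operatorname{div}X_0\le C\,|d|/r^2. \tag{11}$$
*Here $\{\chi_i\}$ is a smooth $0$-homogeneous partition of unity. Each $f_i$ is homogeneous, and is smooth without critical points near $\operatorname{supp}\chi_i$. Moreover, $\chi_0=1$ near $\mathbf C\setminus\{0\}$, and $f_0$ is a defining function for $\mathbf C$.*

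*Proof.* Put $\phi_0=r^{-(n-2)/2}\varphi_1$ on $\mathbf C$, so that $-L\phi_0/\phi_0=b^2/r^2$. We use three functions, and write $N_i=N_{f_i}$.

- Let $f_0=d/(\phi_0\circ\pi)$, which is homogeneous of degree $n/2$. By (1) and homogeneity, $\sigma\operatorname{div}N_0\ge c|d|/r^2$ on a thin conical neighbourhood $T=\{x\ne0:|d|\le\delta r\}$.
- Let $f_1$ be the homogeneous function of degree $n/2$ on $U_+\cup U_-$ that equals $\pm1$ on $\Gamma_\pm$. Its level sets are minimal, so $\operatorname{div}N_1=0$.
- Let $f_2=\sigma r$ on $U_+\cup U_-$. Then $\sigma\operatorname{div}N_2=n/r$.

The ratio $q=f_1/f_0$ is positive and $0$-homogeneous on $T\setminus\mathbf C$. By (3), on $\Gamma_\pm$ we have $1/q=(c_\pm+o(1))r^b\to\infty$ as $r\to\infty$. Rays that approach $\mathbf C$ meet $\Gamma_\pm$ farther and farther out. Hence $q\to0$ uniformly as $|d|/r\to0$.

Choose $q_0>0$ with $q>2q_0$ on $\{|d|=\delta r\}$. Choose a smooth non-decreasing function $\psi$ with $\psi=0$ on $[0,q_0]$ and $\psi=1$ on $[2q_0,\infty)$. Put $\chi=\psi(q)$ in $T\setminus\mathbf C$, $\chi=0$ on $\mathbf C$, and $\chi=1$ outside $T$. Then $\chi$ is smooth away from the origin and vanishes near $\mathbf C\setminus\{0\}$.

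Let $Y=(1-\chi)N_0+\chi N_1$. Since $\nabla q=(\nabla f_1-q\nabla f_0)/f_0$, the interpolation error has the favourable sign:
$$\sigma\nabla\chi\cdot(N_1-N_0)=\frac{\psi'(q)}{|f_0|}\big(|\nabla f_1|+q|\nabla f_0|\big)(1-N_0\cdot N_1)\ge0 .$$
Thus $\sigma\operatorname{div}Y\ge0$ everywhere, and $\sigma\operatorname{div}Y\ge c|d|/r^2$ off $\operatorname{supp}\chi$.

To make the inequality strict on $\operatorname{supp}\chi$ too, take a $0$-homogeneous cut-off $\eta$ that vanishes near $\mathbf C\setminus\{0\}$ and equals $1$ near $\operatorname{supp}\chi$. Put $X_0=(1-\kappa\eta)Y+\kappa\eta N_2$. Then
$$\sigma\operatorname{div}X_0=(1-\kappa\eta)\,\sigma\operatorname{div}Y+\kappa n\eta/r-\kappa\,\sigma\nabla\eta\cdot Y .$$
On the compact set $\operatorname{supp}\nabla\eta\cap\{r=1\}$, the function $\sigma\operatorname{div}Y$ is positive. So for small $\kappa>0$ we have $\sigma\operatorname{div}X_0>0$ off $\mathbf C$. Since $X_0=N_0$ near $\mathbf C\setminus\{0\}$, homogeneity gives the lower bound in (11). The upper bound holds because $\operatorname{div}X_0$ is smooth, is homogeneous of degree $-1$, and vanishes on $\mathbf C$. ∎

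**Lemma 3.** *Let $\Omega\subset(M,g)$ be a conical domain whose boundary has constant mean curvature $H$ near $Z$. There are a defining function $f$ and a smooth vector field $X$ on $M\setminus Z$ such that $|X|\le1$ and $X=N_f$ near $\Sigma\setminus Z$. In a punctured neighbourhood of $Z$ they satisfy*
$$c\,|d|/\rho^2\le\sigma(\operatorname{div}X-H)\le C\,|d|/\rho^2, \tag{12}$$
*and, on $\Sigma$,*
$$c\rho^{-2}\le\omega\le C\rho^{-2},\qquad|\nabla\phi|\le C\phi/\rho . \tag{13}$$

*Proof.* Fix $p\in Z$, with $\mathbf C$ and $u$ as in (4). Let
$$\Phi(x)=x+\zeta(x)\,(u\nu_{\mathbf C})(\pi_{\mathbf C}(x)),$$
where $\zeta$ is a $0$-homogeneous cut-off, equal to $1$ on $\mathbf C$ and supported in a thin conical neighbourhood of it. By (4), $|D^k(\Phi-\mathrm{id})|=o(r^{1-k})$ for $k\le3$. So, near $0$, the map $\Phi$ is bi-Lipschitz, is a diffeomorphism away from $0$, and carries $\mathbf C$ to $\Sigma$. In the coordinates given by $\Phi$, with the sides suitably labelled, $\Omega$ is $U_-$ and
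$$|D^k(g_{ij}-\delta_{ij})|=o(r^{-k}),\qquad k\le2. \tag{14}$$

In these coordinates define $X_p=\sum\chi_iN_{f_i}$ as in Lemma 2, but take the gradients and norms with respect to $g$. Then $|X_p|_g\le1$. Also $X_p=N_{f_0}$ near $\mathbf C\setminus\{0\}$, so $\operatorname{div}_gX_p=H$ on $\mathbf C\setminus\{0\}$.

By (14), the metrics $g_{ij}(\lambda x)$ converge to $\delta_{ij}$ in $C^2(\{\frac12\le r\le2\})$ as $\lambda\to0$. By homogeneity of the $\chi_i$ and $f_i$, the functions
$$x\longmapsto\lambda\,(\operatorname{div}_gX_p-H)(\lambda x)-\operatorname{div}X_0(x)$$
therefore tend to $0$ in $C^1$ on this annulus. They vanish on $\mathbf C$, so on the unit sphere they are bounded by $o(1)\operatorname{dist}(x,\mathbf C)$. Now (11) gives (12) for $X_p$, since distances in the two metrics are comparable.

Dividing (12) by $|d|$ and letting $d\to0$ gives the bounds on $\omega$. The bound on $\phi=1/|df_0|_g$ follows from (14) and the homogeneity of $f_0$.

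Finally, patch the functions $f_0$ with $d$ to obtain a defining function $f$ that equals $f_0$ near each $p$. Put
$$X=\sum_p\xi_pX_p+\Big(1-\sum_p\xi_p\Big)\xi N_f .$$
Here $\xi_p$ is a cut-off equal to $1$ near $p$, with sufficiently small support. The function $\xi$ is a cut-off on $M\setminus Z$, equal to $1$ near $\Sigma\setminus Z$ and supported where $N_f$ is defined. ∎

Recall that $\mathcal F(E)=P(E)-H|E|$. For every set $E$ of finite perimeter, the divergence theorem on $E$ and on $\Omega$ gives
$$\mathcal F(E)-\mathcal F(\Omega)=\int_{\partial^*E}(1-X\cdot\nu_E)+\int_{E\triangle\Omega}\sigma(\operatorname{div}X-H). \tag{15}$$
This holds for any bounded smooth field $X$ on $M\setminus Z$ that has integrable divergence and equals $\nu$ on $\Sigma\setminus Z$. The points of $Z$ contribute nothing, because a cut-off around them at scale $\tau$ has gradient of $L^1$-norm $O(\tau^n)$.

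## 5. Proof of Theorem A

We first construct the hypersurface near a singular point.

**Lemma 4.** *Let $\mathbf C$ be a strict cone and let $H\in\mathbb R$. There are $\beta\in(1,2)$, $r_0>0$ and a smooth function $u$ on $\mathbf C\cap\{0<r<r_0\}$ whose normal graph has mean curvature $H$, and which satisfies $|\nabla^ku|=O(r^{\beta-k})$ for $k\le3$.*

*Proof.* Choose $\beta\in(1,2)$ with $\beta(\beta+n-2)\ne\mu_j$ for all $j$. Put $t=\log r$ and work on the half-cylinder $(-\infty,0)\times S$. Fix an integer $m>n/2+1$, so that $W^{m,2}$ is an algebra and $W^{m+2,2}$ embeds in the bounded $C^3$ functions.

Let $\mathcal M(u)$ be the mean curvature of the graph of $u$. By scale invariance, $\mathcal N(z)=r\mathcal M(rz)$ is a smooth function of the point of $S$ and the $2$-jet of $z$, for small jets. It does not depend on $t$, and it vanishes at the zero jet. The function $r^{\beta-1}=e^{(\beta-1)t}$ is bounded together with all its $t$-derivatives. Hence
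$$\mathcal G(v)=r^{2-\beta}\mathcal M(r^\beta v)=\int_0^1D\mathcal N(sr^{\beta-1}v)[r^{\beta-1}v]\,r^{1-\beta}\,ds$$
is a $C^1$ map from a neighbourhood of $0$ in $W^{m+2,2}$ to $W^{m,2}$. It satisfies $\mathcal G(0)=0$ and
$$-D\mathcal G(0)=(\partial_t+\beta)^2+(n-2)(\partial_t+\beta)+\Delta_S+|A_S|^2 .$$
On $e^{iyt}\varphi_j$, with $y\in\mathbb R$, the operator $D\mathcal G(0)$ acts as multiplication by
$$y^2+\mu_j-\beta(\beta+n-2)-i(2\beta+n-2)y .$$
This number is never zero, and its modulus is comparable to $1+y^2+|\mu_j|$. By Plancherel's theorem, the operator is an isomorphism $W^{m+2,2}\to W^{m,2}$ on the full cylinder. By extension and restriction, it is surjective on the half-cylinder.

The implicit function theorem now shows that the image of $\mathcal G$ contains a neighbourhood of $0$. Since $\beta<2$, we have $r^{2-\beta}\in W^{m,2}$. So we can solve $\mathcal G(v)=Hr^{2-\beta}$ for all small $|H|$, and we take $u=r^\beta v$. This function is smooth by elliptic regularity. Dilating the graphs gives every $H$. ∎

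**Step 1: the domain.** Choose disjoint coordinate balls $B_2$ centred at points $p_1,\dots,p_\ell$, and a smooth metric $g$ that is Euclidean in them. In the $i$-th ball, take the inside of $\mathbf C_i$, intersect it with $B_1$, and round off the edge. If $M$ is connected, join these pieces by thin solid tubes, away from the $p_i$, to make the boundary connected.

Near $p_i$, replace $\mathbf C_i$ by the graph of $\xi(r/\lambda)u_i$. Here $u_i$ is given by Lemma 4, and $\xi$ is a compactly supported cut-off equal to $1$ near $0$. Since $\beta>1$, this graph is embedded for small $\lambda$, and (4) holds. We obtain a conical domain $\Omega$ with $Z=\{p_1,\dots,p_\ell\}$. Its boundary $\Sigma$ has the prescribed tangent cones, and its mean curvature $H_\Sigma$ equals $H$ near $Z$. Let $X$ and $f$ be given by Lemma 3.

**Step 2: two conformal changes.** For $\psi\in C_c^\infty(M\setminus Z)$, replace $(g,X)$ by $(e^{2\psi}g,e^{-\psi}X)$. The metric remains smooth on $M$, and all conclusions of Lemma 3 are preserved. The new divergence is
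$$e^{-\psi}(\operatorname{div}X+n\,X\psi).$$

First take $\psi=(a_1\circ\pi)\,d$ near $\Sigma$, with $a_1=(H-H_\Sigma)/n\in C_c^\infty(\Sigma\setminus Z)$. After this change, $\operatorname{div}X=H$ on all of $\Sigma\setminus Z$. That is, $\Sigma$ has constant mean curvature $H$.

Next, in the new metric, take $\psi=(a_2\circ\pi)\,d^2$ near $\Sigma$, with $a_2\in C_c^\infty(\Sigma\setminus Z)$. This preserves the mean curvature and replaces $\omega=\partial_\nu\operatorname{div}X$ by $\omega+2na_2$. By (13), we can choose $a_2$ so that
$$\omega\ge c\rho^{-2}\quad\text{on all of }\Sigma\setminus Z,\qquad c>0 .$$

By (2) and density, $\Sigma$ is now strictly stable. Moreover, there is an open neighbourhood $U$ of $\Sigma$ such that
$$\sigma(\operatorname{div}X-H)>0\quad\text{in }U\setminus\Sigma. \tag{16}$$
This follows from (12) near $Z$, and from $\omega>0$ near the other points of $\Sigma$.

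**Step 3: local minimality.** Choose $\eta\in C_c^\infty(M\setminus\Sigma;[0,1])$ with $\eta=1$ outside $U$. By (16), for a large constant $R$ we have $\sigma(\operatorname{div}X-H)+R\eta>0$ on $M\setminus\Sigma$. Since $\operatorname{supp}\eta$ is compact, for small $\kappa>0$ the field $X'=(1-\kappa\eta)X$ still satisfies
$$\Theta:=\sigma(\operatorname{div}X'-H)+R\eta>0\quad\text{on }M\setminus\Sigma .$$

Let $E$ have finite perimeter, and suppose that $D=E\triangle\Omega$ has positive volume. Applying (15) to $X'$ gives
$$\mathcal F(E)-\mathcal F(\Omega)\ge I-R\int_D\eta,\qquad\text{where } I=\kappa\int_{\partial^*E}\eta+\int_D\Theta>0 .$$
The set $\operatorname{supp}\eta$ misses $\Sigma$, and $\Theta$ has a positive minimum on it. Therefore
$$\|\eta 1_D\|_{BV}\le\int_{\partial^*E}\eta+\int_D(\eta+|\nabla\eta|)\le CI .$$
The Hölder and Sobolev inequalities on $M$ give
$$\int_D\eta\le|D|^{1/(n+1)}\|\eta1_D\|_{L^{(n+1)/n}}\le C|D|^{1/(n+1)}I .$$
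Hence $\mathcal F(E)>\mathcal F(\Omega)$ whenever $|D|$ is sufficiently small.

**Step 4: conclusion.** Step 3 gives (6) with $\Lambda=|H|+1$. By construction, $|\Sigma|=0$ and $M\setminus\Sigma$ has finitely many components. Proposition 1 gives a smooth metric $h$ in which $\Omega$ is the unique isoperimetric region of its volume. The metric is unchanged near $\Sigma$, so the mean curvature, strict stability and tangent cones are unchanged. This proves Theorem A. ∎

## 6. Proof of Theorem B

Only this section uses regularity theory for competitors. We need the following standard consequence of the monotonicity formula and Allard's theorem; see [Si2, Chapters 4–5] and [Ma, Part III].

*Suppose that $P(E_j)\le P(E)+\Lambda'|E\triangle E_j|$ for all $E$ and $j$, with $\Lambda'$ fixed, and that $E_j\to\Omega$ in $L^1$. Then, up to null sets, $E_j\triangle\Omega$ lies in an $o(1)$-neighbourhood of $\partial\Omega$. Over each compact subset of the smooth part of $\partial\Omega$, the boundary $\partial E_j$ is eventually a normal graph, and these graphs tend to $0$ in $C^1$.*

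Take $X$, $f$, $\phi$ and $\omega$ from Lemma 3. Put
$$J(E)=\mathcal F(E)-\mathcal F(\Omega)+\theta\big||E|-|\Omega|\big|,$$
with $\theta=0$ in case (a) and $\theta=1$ in case (b). By (12) and (15), $J(E)\ge-\Lambda|E\triangle\Omega|$ for some $\Lambda>0$.

**Choosing competitors.** Suppose that the conclusion fails. Then there are sets with $J\le0$ at $L^1$-distances $\varepsilon_j>0$ from $\Omega$, where $\varepsilon_j\to0$. Let $E_j$ minimise
$$J(E)+2\Lambda\big||E\triangle\Omega|-\varepsilon_j\big|$$
over all sets of finite perimeter, and put $D_j=E_j\triangle\Omega$. The minimum is at most $0$. Hence $J(E_j)\le0$ and $2\big||D_j|-\varepsilon_j\big|\le|D_j|$, so $0<|D_j|\le2\varepsilon_j$. The regularity statement applies with $\Lambda'=|H|+1+2\Lambda$.

**Expanding away from $Z$.** Fix a small $\tau_0$ such that (12) and (13) hold in $\{0<\rho<2\tau_0\}$. For fixed $\tau\le\tau_0$, let $\Sigma_\tau=\Sigma\cap\{\rho\ge\tau\}$, and let $T_\tau$ be a thin normal tube over $\Sigma_\tau$. For large $j$ we have $D_j\setminus T_\tau\subset\{\rho<2\tau\}$.

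In the coordinates $(x,s)=(\pi,f)$ on $T_\tau$, the set $E_j$ is $\{s<v_j(x)\}$, where $v_j\to0$ in $C^1$. As $s\to0$,
$$dV=(\phi+o(1))\,ds\,dA,\qquad\operatorname{div}X-H=(\omega\phi+o(1))\,s .$$
The normal $\nu_{E_j}$ points along $\nabla f-\nabla(v_j\circ\pi)$, so
$$1-X\cdot\nu_{E_j}=(\tfrac12+o(1))\,\phi^2|\nabla v_j|^2 .$$
Insert these expansions into (15), and use (12) outside $T_\tau$. Since $J(E_j)\le0$, we obtain
$$\frac12\int_{\Sigma_\tau}\phi^2\Big((1+o(1))|\nabla v_j|^2+(\omega+o(1))v_j^2\Big)+c\int_{D_j\setminus T_\tau}\frac{|d|}{\rho^2}+\theta\big||E_j|-|\Omega|\big|\le0. \tag{17}$$
The $o(1)$ terms tend to zero uniformly as $j\to\infty$ with $\tau$ fixed.

**Passing to the limit.** Put $a_j=\|v_j\|_{L^2(\Sigma_{\tau_0})}$, so that $a_j\to0$. For large $j$ we have $a_j>0$, since otherwise (17) with $\tau=\tau_0$ would force $|D_j|=0$.

By (13), for large $j$ the only possibly negative contribution to (17) is the $v_j^2$ term on $\Sigma_{\tau_0}$. It is at least $-Ca_j^2$, with $C$ independent of $\tau$. Every other contribution is therefore at most $Ca_j^2$.

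So a subsequence of $v_j/a_j$ converges on each $\Sigma_\tau$, weakly in $W^{1,2}$ and strongly in $L^2$, to a function $v\ne0$. Dividing (17) by $a_j^2$, and letting first $j\to\infty$ and then $\tau\to0$, gives
$$\int_\Sigma\phi^2\big(|\nabla v|^2+\omega v^2\big)\le0 .$$
By (13), the function $u=\phi v$ satisfies $\int|\nabla u|^2+\rho^{-2}u^2<\infty$. Cutting off near $Z$ shows that $u\in\mathcal W$. Identity (2) extends to $u$ by density, using (13) and $|A|\le C/\rho$. Thus $u\ne0$ and $Q(u)\le0$. This contradiction proves (a).

**The volume constraint.** In case (b), it remains to show that $\int_\Sigma u=0$. The bounds just obtained give $\big||E_j|-|\Omega|\big|\le Ca_j^2$ and
$$|D_j\setminus T_\tau|\le\big|\{\rho<2\tau,\ |d|\le a_j\}\big|+\frac{4\tau^2}{a_j}\int_{D_j\setminus T_\tau}\frac{|d|}{\rho^2}\le C(\tau^n+\tau^2)\,a_j .$$
The first term is estimated in the bi-Lipschitz coordinates of Lemma 3, where $\Sigma$ is a cone.

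The part of $|E_j|-|\Omega|$ coming from $T_\tau$ is $\int_{\Sigma_\tau}(\phi+o(1))v_j$. Dividing by $a_j$ and letting $j\to\infty$ gives $\big|\int_{\Sigma_\tau}u\big|\le C\tau^2$. Letting $\tau\to0$ gives $\int_\Sigma u=0$, which contradicts the hypothesis of (b). ∎

A conical domain satisfies the topological hypothesis of Proposition 1, because its boundary locally has just two sides. Theorem B(b) supplies (6), so we also obtain the following.

**Corollary.** *Every domain satisfying the hypotheses of Theorem B(b) is the unique isoperimetric region of its volume for some smooth metric that agrees with the given one near its boundary.*
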